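\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[remark]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\bs}[1]{{\boldsymbol{#1}}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Generalized Rescaled P\'olya urn: absolute continuity and singularity of its limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the limit law of the predictive mean of a Rescaled P\'olya urn has a density. The answer holds for any number of colors and for all parameters, provided that the discount ratio avoids one fixed set of Hausdorff dimension zero. It also holds for the generalized urns with asymptotically geometric weights. When the predictive mean keeps fluctuating, its limit law has a density if and only if every way of merging the colors satisfies an entropy inequality; otherwise the law is singular, and we compute its dimension. When the predictive mean converges almost surely, the law of the limit is absolutely continuous on an explicit convex set and singular outside it, and both parts can be present. These results come from a theorem on discounted sums of dependent lattice vectors, which gives the dimension and the threshold for absolute continuity for every H\"older Gibbs measure on the digits, in every dimension, with no transversality or irreducibility assumption.
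\end{abstract}

\tableofcontents

\section{Introduction}

The composition of the Eggenberger--P\'olya urn with $k$ colors converges to a Dirichlet random vector, and many statistical uses of that urn rest on this fact. Aletti and Crimaldi \cite{RP,GRP} introduced a variant in which past extractions are rescaled. In their Generalized Rescaled P\'olya (GRP) urn, the number of balls of color $i$ at time $n$ is
\[
N_{n\,i}=b_{0\,i}+B_{n\,i},\qquad B_{n+1\,i}=\beta_nB_{n\,i}+\alpha_{n+1}\xi_{n+1\,i},
\]
where $\xi_{n\,i}$ is the indicator that color $i$ is drawn at time $n$. Constant sequences $\alpha_n=\alpha$ and $\beta_n=\beta$ give the Rescaled P\'olya (RP) urn.

Those papers derive chi-squared tests from limit theorems for the empirical means. They also show that the vector $\bs{\psi_n}$ of the proportions in the RP urn has a random limit. For $\beta<1$ it keeps fluctuating and converges in distribution to a law $\pi$. For $\beta>1$ it converges almost surely, together with the empirical mean, to a random vector $\bs{\psi_\infty}$. These two laws take the place of the Dirichlet distribution, and the first question about them is whether they have a density. For $\beta<1$ and two colors, the limit dynamics is a Bush--Mosteller learning model and the question goes back to Karlin \cite{Karlin}.

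We answer it for every $k$, whenever $\rho=\min(\beta,1/\beta)$ lies outside a set of Hausdorff dimension zero that depends on no other parameter. Given a partition $\PP$ of the colors and a probability vector $\bs x$, let $H_\PP(\bs x)$ be the entropy of the classes of $\PP$ under $\bs x$. Everything is decided by the inequalities
\begin{equation}\label{eq:intro}
H_\PP(\bs x)>(|\PP|-1)\ln(1/\rho)\qquad\text{for all }\PP\text{ with }|\PP|\ge2 .
\end{equation}
For $\beta<1$ they act \emph{on average}: $\pi$ has a density if they hold after integrating $H_\PP$ with respect to $\pi$, and it is singular otherwise. For $\beta>1$ they act \emph{pointwise}: the law of $\bs{\psi_\infty}$ is absolutely continuous on the set where \eqref{eq:intro} holds and singular on its complement. With three or more colors, the entropy of the whole extraction process does not determine the answer. An exceptional set cannot be avoided (Remark~\ref{rem:pisot}).

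The paper is organized as follows. Section~\ref{sec:model} fixes the notation and the two regimes, and Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:main} contains the main theorems and some examples. Section~\ref{sec:sums} states the results on discounted sums on which they are based. These are proved in Section~\ref{sec:proof}. In the Supplementary Material we deduce the main theorems (Section~\ref{sec:S1}), construct the exceptional set (Section~\ref{sec:S2}) and recall the theorem of Hochman that we use (Section~\ref{sec:S3}).

\section{The Generalized Rescaled P\'olya (GRP) urn}\label{sec:model}

Let $k\ge2$, $\alpha_n>0$ and $\beta_n\ge0$, and write $|\bs x|=\sum_i|x_i|$. The vectors $\bs{b_0},\bs{B_0}$ are non-negative, with $|\bs{b_0}|>0$ and $b_{0\,i}+B_{0\,i}>0$ for all $i$. Put $\bs{p_0}=\bs{b_0}/|\bs{b_0}|$, $r_n^*=|\bs{N_n}|$ and $\mathcal F_n=\sigma(\bs{\xi_1},\dots,\bs{\xi_n})$. The \emph{predictive means} $\bs{\psi_n}=E[\bs{\xi_{n+1}}|\mathcal F_n]=\bs{N_n}/r^*_n$ satisfy (see \cite{GRP})
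\begin{equation}\label{eq:dyn}
\bs{\psi_{n+1}}=\bs{\psi_n}-\epsilon_n(\bs{\psi_n}-\bs{p_0})+\delta_n(\bs{\xi_{n+1}}-\bs{\psi_n}),
\end{equation}
where $\epsilon_n=|\bs{b_0}|(1-\beta_n)/r^*_{n+1}$ and $\delta_n=\alpha_{n+1}/r^*_{n+1}$. We consider two cases:
\begin{itemize}
\item[a)] $\epsilon_n\to\epsilon>0$ and $\delta_n\to\delta>0$, with $\rho=1-\epsilon-\delta>0$ and $p_{0\,i}>0$ for all $i$;
\item[b)] $\epsilon_n=O(\theta^n)$ and $\delta_n=\delta\rho^n(1+O(\theta^n))$, with $\delta>0$ and $\rho,\theta\in(0,1)$.
\end{itemize}
The RP urn with $\beta\in(0,1)$ and positive $\bs{b_0}$ is in case a), with $\rho=\beta$. The RP urn with $\beta>1$ is in case b), with $\rho=1/\beta$. So is Pemantle's time-dependent urn \cite{Pem}, given by $\beta_n=1$, when $\alpha_n=\rho^n$. Throughout the paper we set
\[
\chi=\ln(1/\rho).
\]

In case a), let $(\bs{\xi^*_n})_{n\in\Z}$ be the stationary process whose predictive means are
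\begin{equation}\label{eq:stat}
\bs{\psi^*_n}=\frac{\epsilon}{1-\rho}\,\bs{p_0}+\delta\sum_{j\ge0}\rho^j\bs{\xi^*_{n-j}}
\end{equation}
(its construction is recalled in Section~\ref{sec:regen}), and let $\pi$ be the law of $\bs{\psi^*_0}$. If the extractions are maximally coupled, then
\[
E|\bs{\psi_{n+1}}-\bs{\psi^*_{n+1}}|\le(1-\epsilon)E|\bs{\psi_n}-\bs{\psi^*_n}|+o(1).
\]
Hence $\bs{\psi_n}$ converges in distribution to $\pi$. For the same reason, $\pi$ is the only invariant law of \eqref{eq:dyn} with constant coefficients $\epsilon,\delta$.

In case b), $\bs{\psi_n}$ converges to a random vector $\bs{\psi_\infty}$. With $\Pi_m=\prod_{j\ge m}(1-\epsilon_j)=1+O(\theta^m)$, iteration of \eqref{eq:dyn} gives
\begin{equation}\label{eq:limit}
\bs{\psi_\infty}=\bs{p_0}+\Pi_m(\bs{\psi_m}-\bs{p_0})+\sum_{j\ge m}\Pi_{j+1}\delta_j(\bs{\xi_{j+1}}-\bs{\psi_j}).
\end{equation}

For a partition $\PP$ of $\{1,\dots,k\}$ and $\bs x$ in the probability simplex, let
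\[
H_\PP(\bs x)=-\sum_{G\in\PP}x_G\ln x_G,\qquad x_G=\sum_{i\in G}x_i .
\]
Since \eqref{eq:dyn} is linear, merging the colors in each class of $\PP$ gives an urn with $|\PP|$ colors and the same coefficients. In particular, the vector $(\psi_{n\,G})_{G\in\PP}$ is a function of the merged extractions alone.

On the simplex, the words ``density'' and ``singular'' refer to the $(k-1)$-dimensional Lebesgue measure. A law $\nu$ has \emph{exact dimension} $\Delta$ if $\ln\nu(B(x,u))/\ln u\to\Delta$ as $u\to0$, for $\nu$-almost every $x$.

\section{Related literature}\label{sec:lit}

For the polynomially vanishing coefficients of the main theorem of \cite{GRP}, the predictive mean tends to the constant $\bs{p_0}$. When $\sum_n\epsilon_n<\infty$, it is shown in \cite{GRP} that the limit is not constant, and Pemantle \cite{Pem} studied its atoms for $\beta_n=1$. The convergence results for the RP urn are in \cite{RP}. These papers do not decide absolute continuity.

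By \eqref{eq:stat}, $\pi$ is a Bernoulli convolution with dependent vector digits. For independent digits on the line, Solomyak \cite{Sol95} proved absolute continuity for almost every $\rho>1/2$ in the unbiased case. Shmerkin \cite{Shm}, building on Hochman \cite{Hoc14}, obtained the entropy threshold for all biases outside a set of dimension zero, and Shmerkin and Solomyak \cite{SS1} obtained densities in $L^q$. For unequal ratios see \cite{SSS}, and for explicit algebraic parameters see \cite{Var,KK24}. More recently, the dimension of all self-similar measures on the line was determined \cite{OA1,KK26}, and an arithmetic criterion for the singularity of unbiased Bernoulli convolutions was given in \cite{OA2}. All these results concern independent digits.

Dependent digits destroy the convolution structure. On the line, their dimension was computed by Jordan and Rapaport \cite{JR} under exponential separation. For absolute continuity, the closest work is that of B\'ar\'any, Simon, Solomyak and \'Spiewak \cite{BSSS,BSSS2}, which follows \cite{Bar}. It treats place-dependent probabilities on the line under a transversality condition. For two digits this restricts it to almost every $\rho<0.668\ldots$, and so leaves out the urns with long memory.

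In higher dimension our maps are homotheties, so they preserve every direction. Entropy can then be lost along a subspace, and Hochman \cite[Section~1.2]{Hoc} points out the lack of a general method to exclude this. The results of \cite{SoSp,Sol25} rely on non-trivial rotations. Among homothetic systems, the fat Sierpi\'nski gasket in the plane is treated in \cite{Hoc,SS2}. We do not exclude the loss, but compute it. To our knowledge, the resulting threshold for absolute continuity is new for general weights even when the digits are independent.

Several ideas are borrowed. Combining a factor of full dimension with a factor having Fourier decay is Shmerkin's method \cite{Shm,SS1}. Disintegration into random convolutions is used in \cite{SSS}, and approximation by independent blocks in \cite{JR}. The regenerative construction is that of Comets, Fern\'andez and Ferrari \cite{CFF}. Lemma~\ref{lem:EK} is a variant of the Erd\H os--Kahane argument \cite{Erd40,Kah}. Lemma~\ref{lem:sep} follows the counting of exceptional parameters in \cite{Hoc14}, and related arguments with formal power series appear in \cite{RV}. The new ingredients are the description of the threshold by linear filters, an entropy bound that holds for all projections at once, and the use of the regeneration times as an extra coordinate.

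\section{Main theorems: nature of the limit laws}\label{sec:main}

In Section~\ref{sec:S2} we construct a set $\EE\subset(0,1)$ of Hausdorff dimension zero. The same set serves for all the statements of the paper.

\begin{theorem}\label{th:a}
Consider case a), and set $h_\PP=\int H_\PP\,d\pi$.
\begin{itemize}
\item[(i)] If $\rho\notin\EE$ and $h_\PP>(|\PP|-1)\chi$ for every $\PP$ with $|\PP|\ge2$, then $\pi$ has a density, which belongs to $L^q$ for some $q>1$.
\item[(ii)] If $h_\PP\le(|\PP|-1)\chi$ for some $\PP$ with $|\PP|\ge2$, then $\pi$ is singular.
\item[(iii)] If $\rho\notin\EE$, then $\pi$ has exact dimension
\[
\min_\PP\Big\{k-|\PP|+\frac{h_\PP}{\chi}\Big\},
\]
where the minimum includes the partition with one class.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:b}
Consider case b), with $\rho\notin\EE$. Let $\mathcal U_\rho$ be the open convex subset of the simplex defined by \eqref{eq:intro}. Then the law of $\bs{\psi_\infty}$ is absolutely continuous on $\mathcal U_\rho$ and singular on the complement of $\mathcal U_\rho$.
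\end{theorem}

The next examples show that all these behaviours occur for the RP urn.

\begin{example}[Long memory gives a density]
In case a), equation \eqref{eq:dyn} gives
\[
E[\psi^*_{0\,G}(1-\psi^*_{0\,G})]=v\,p_{0\,G}(1-p_{0\,G}),\qquad v=\frac{\epsilon(2-\epsilon)}{\epsilon(2-\epsilon)+\delta^2}.
\]
Since $-x\ln x\ge x(1-x)$, we have $h_\PP\ge|\PP|\,v\min_ip_{0\,i}/2$ when $|\PP|\ge2$. In the RP urn with $\alpha$ and $\bs{b_0}$ fixed, $v\to2|\bs{b_0}|/(2|\bs{b_0}|+\alpha)$ as $\beta\uparrow1$. Thus $\pi$ has a density for all $\beta\notin\EE$ close enough to $1$.
\end{example}

\begin{example}[A rare color]
In case a), take $k=3$, $\rho>2^{-1/2}$ and $\bs{p_0}=(2\eta,\frac12-\eta,\frac12-\eta)$. For $\PP=\{\{1\},\{2,3\}\}$ and small $\eta$, concavity gives $h_\PP\le H_\PP(\bs{p_0})<\chi$. So $\pi$ is singular. Yet, if $\delta$ is small, the entropy rate of the extractions is close to the entropy of $\bs{p_0}$, and it exceeds $(k-1)\chi$.
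\end{example}

\begin{example}[A limit of mixed type]
Take the RP urn with $k=2$, $1<\beta<2$ and $1/\beta\notin\EE$. Then $\mathcal U_\rho$ is the interval $(x_\beta,1-x_\beta)$ on which the binary entropy exceeds $\ln\beta$. With $R=|\bs{B_0}|+\alpha/(\beta-1)$ we have
\[
\psi_{\infty\,1}=\frac1R\Big(B_{0\,1}+\alpha\sum_{n\ge1}\beta^{-n}\xi_{n\,1}\Big),
\]
whose support is $[B_{0\,1}/R,\,1-B_{0\,2}/R]$. If $B_{0\,1}=B_{0\,2}<x_\beta R$, the absolutely continuous part and the singular part both have positive mass.
\end{example}

\begin{remark}\label{rem:pisot}
Exceptions exist, by Erd\H os's argument \cite{Erd39}. In case a), let $k=2$, $p_{0\,1}=1/2$, and let $1/\rho$ be the golden ratio. The differences $u_j$ between $\rho^j$ and its nearest integer are absolutely summable over $j\in\Z$. The Fourier transform of the law of $\sum_{j\ge0}\rho^j\xi^*_{-j\,1}$ at $\rho^{-n}$ therefore tends to $E\exp(2\pi i\sum_ju_j\xi^*_{-j\,1})$. As $\delta\to0$ with $\rho$ fixed, this limit tends to $\prod_j(1+e^{2\pi iu_j})/2\ne0$, and the entropy rate tends to $\ln2>\chi$. So for small $\delta$ the entropy condition holds and there is no density. Our set $\EE$ contains all the algebraic numbers in $(0,1)$, and we do not determine which of them are true exceptions.
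\end{remark}

\section{Results for discounted sums of dependent digits}\label{sec:sums}

Let $A\subset\Z^d$ be finite. A stationary $A$-valued process $(\xi_n)_{n\in\Z}$ is a \emph{H\"older chain} if
\[
P(\xi_n=a\mid\xi_{n-1},\xi_{n-2},\dots)=g(a\mid\xi_{n-1},\xi_{n-2},\dots),
\]
where $\inf g>0$ and, for some $\theta<1$, $|g(a|x)-g(a|y)|\le C\theta^l$ whenever $x$ and $y$ share their first $l$ coordinates. These are the Gibbs measures of H\"older potentials on the full shift. We study the law $\nu$ of
\[
Y=\sum_{j\ge0}\rho^j\xi_{-j}.
\]
This covers the invariant laws of the maps $x\mapsto\rho x+a$, $a\in A$, chosen with positive H\"older place-dependent probabilities.

We write $H$ for Shannon entropy and $h$ for entropy rate. A \emph{filter of rank $r=r(L)$} is an $r\times d$ matrix $L(t)=\sum_{i=0}^mL_it^i$ over $\Z[t]$ whose rows are linearly independent over $\Q(t)$. We allow $r=0$. It defines the stationary process $(L\xi)_n=\sum_iL_i\xi_{n+i}$. Set
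\[
\Delta=\inf_L\Big\{d-r(L)+\frac{h(L\xi)}\chi\Big\},\qquad h_*=\inf_{r(L)\ge1}\frac{h(L\xi)}{r(L)} .
\]

\begin{theorem}\label{th:general}
Let $\rho\notin\EE$. For every $d$, every finite $A\subset\Z^d$ and every H\"older chain, $\nu$ has exact dimension $\Delta$. In particular, $\nu$ is singular if $\chi>h_*$. If $\chi<h_*$, then $\nu$ has a density in $L^q(\R^d)$ for some $q>1$.
\end{theorem}

For $d=1$, a stretch of $\xi$ can be recovered from $L\xi$ and boundedly many digits, so $h_*=h(\xi)$. The theorem then gives absolute continuity for place-dependent Bernoulli convolutions in the whole supercritical range, outside $\EE$. For $d\ge2$, constant filters do not suffice in general. For instance, let the $\xi_{n\,1}$ be fair bits, and let the bit $\xi_{n+1\,2}$ copy $\xi_{n\,1}$ with probability close to $1$. Every constant filter of positive rank has entropy rate at least $\ln2$, while $\xi_{n+1\,2}-\xi_{n\,1}$ has entropy rate close to $0$.

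For Theorem~\ref{th:b} we need a quantitative statement. If $h_*>0$, no non-zero integer linear form is constant on $A$, so $|\tau|_A=\max_{a,a'\in A}|\langle\tau,a-a'\rangle|$ is a norm. We use the convention $\widehat\mu(\tau)=\int e^{2\pi i\langle\tau,x\rangle}\mu(dx)$. Fix a Schwartz function $\phi$ with $\widehat\phi=1$ for $|\tau|_A\le1$ and $\widehat\phi=0$ for $|\tau|_A\ge1/\rho$. Put
\[
\phi_n(x)=\rho^{-nd}\phi(\rho^{-n}x),\qquad\varphi_n=\phi_{n+1}-\phi_n .
\]

\begin{proposition}\label{prop:LP}
If $\rho\notin\EE$ and $\chi<h_*$, there are $C,c>0$ such that
\begin{equation}\label{eq:LP}
\|\nu*\varphi_n\|_1\le Ce^{-cn}\qquad\text{for all }n\ge0 .
\end{equation}
For i.i.d.\ digits, the constants can be chosen uniformly over any compact set of strictly positive laws on $A$ that satisfy $\chi<h_*$.
\end{proposition}

Any finite measure $\nu$ satisfying \eqref{eq:LP} has a density in some $L^q$ with $q>1$. Indeed $\|\nu*\varphi_n\|_\infty\le C\rho^{-nd}$, so by interpolation $\sum_n\|\nu*\varphi_n\|_q<\infty$ for $q$ close to $1$. Thus $\nu*\phi_n$ converges in $L^q$, and it converges weakly to $\nu$.

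\section{Proof of Theorem \ref{th:general} and Proposition \ref{prop:LP}}\label{sec:proof}

We fix $\rho\notin\EE$. The letters $C,c$ denote positive constants that do not depend on $n$. A \emph{cell of side $u$} is a half-open cube of the grid of mesh $u$, and $H(X;u)$ is the entropy of the cell containing $X$. We begin with some intermediate results.

\subsection{Two entropy estimates}

The first lemma passes from filters to arbitrary linear maps. Conditioning on $\omega$ means conditioning on the whole process.

\begin{lemma}\label{lem:filter}
Let $(\zeta_n,\omega_n)_{n\in\Z}$ be a stationary process with finitely many values, with $\zeta_n\in\Z^d$. For every $M$ and every rational matrix $\Lambda$ with $dM$ columns,
\[
H\big(\Lambda(\zeta_0,\dots,\zeta_{M-1})\mid\omega\big)-\chi\rank\Lambda\ \ge\ M\inf_L\{h(L\zeta\mid\omega)-\chi\,r(L)\}.
\]
\end{lemma}

\begin{proof}
Identify the rational linear form $\sum_n\langle a_n,\zeta_n\rangle$ with $\sum_na_nt^n\in\Q[t,t^{-1}]^d$. For a finite-dimensional $\Q$-space $W$ of forms, let $F(W)=H(W\zeta\mid\omega)-\chi\dim W$, where $W\zeta$ is the family of their values. By submodularity of entropy,
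\[
F(W+W')+F(W\cap W')\le F(W)+F(W').
\]
On the spaces of forms supported in a finite interval $I$, the function $F$ takes finitely many values. Let $W_I$ be a minimizer of maximal dimension. If $I\subset I'$ and $W$ is a minimizer for $I$, then $F(W\cap W_{I'})\ge F(W)$. Hence $F(W+W_{I'})\le F(W_{I'})$, and so $W\subset W_{I'}$.

It follows that $W_I$ is unique and increases with $I$. By stationarity, $W_{I+1}=tW_I$. Therefore $W_\infty=\bigcup_IW_I$ is a module over $\Q[t,t^{-1}]$. Let $r$ be its rank and choose $r$ independent elements. After shifting them and clearing denominators, they are the rows of a filter $L$ and belong to some $W_{[0,m]}$.

The space $W_{[0,n)}$ contains the first $n-m$ shifts of these rows. Also $\dim W_{[0,n)}\le rn$, because some $r$ of the $d$ coordinates determine the elements of $W_\infty$. Consequently
\[
F(W_{[0,n)})\ge(n-m)\,h(L\zeta\mid\omega)-\chi rn .
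\]
Let $W$ be the row space of $\Lambda$ and let $n$ be a multiple of $M$. Taking the sum of $n/M$ disjoint shifts of $W$, we get $F(W_{[0,n)})\le(n/M)F(W)$. Let $n\to\infty$.
\end{proof}

The second lemma turns such a bound into entropy of the discounted sum.

\begin{lemma}\label{lem:blocks}
Let $(Z_j)_{j\ge0}$ take finitely many values in $\Z^D$, and let the blocks $Z^i=(Z_{iM},\dots,Z_{iM+M-1})$ be i.i.d. Suppose that, for some number $\Phi$ and every rational matrix $\Lambda$ with $DM$ columns,
\begin{equation}\label{eq:Phi}
H(\Lambda Z^0)+\chi(DM-\rank\Lambda)\ge M\Phi .
\end{equation}
Then $S_n=\sum_{j<n}\rho^jZ_j$ satisfies $H(S_n;\rho^n)\ge n\Phi-o(n)$ along the multiples of $M$.
\end{lemma}

\begin{proof}
The law $\mu$ of $S_\infty$ is self-similar with ratio $\rho^M$. By Theorem~\ref{th:hochman}, it is enough to show that $\chi\dim\mu\ge\Phi$. Let $\mathrm{pr}_V$ be the orthogonal projection with kernel $V$. Among the real subspaces $V$ such that
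\begin{equation}\label{eq:V}
\dim\mu\ge\dim V+\dim\mathrm{pr}_V\mu,
\end{equation}
which include $\{0\}$, choose one of maximal dimension $s$. If $s=D$, we conclude by taking $\Lambda=0$ in \eqref{eq:Phi}. Suppose $s<D$. By maximality, (H2) of Theorem~\ref{th:hochman} fails for $\mathrm{pr}_V\mu$ in $V^\perp$. So (H1) holds.

Let $b$ bound the coordinates of the differences of two digits. Let $q$ be given by Lemma~\ref{lem:sep} for determinants of size $s+1$ and for $v=(s+1)M$. Let $\mathcal S_n$ be the set of the $P\in\Z[t]^D$ of degree less than $n$, with coefficients in $[-b,b]$, such that $P(\rho)$ is within distance $e^{-2qn}$ of $V$. The vectors $P(\rho)$ are bounded and $\dim V=s$. Hence every minor $Q$ of size $s+1$ of the matrix with columns $\mathcal S_n$ satisfies $|Q(\rho)|\le Ce^{-2qn}$. For large $n$, Lemma~\ref{lem:sep} shows that $t^{(s+1)M}$ divides all these minors.

We now use the Smith normal form over $\Q[[t]]$. There are a basis $v_1,\dots,v_D$ of $\Q[[t]]^D$ and exponents $0\le e_1\le\dots\le e_D\le\infty$ such that the vectors $t^{e_i}v_i$ generate the same module as $\mathcal S_n$. The sum $e_1+\dots+e_{s+1}$ is the least order of vanishing at $0$ of the above minors. So $e_{s+1}\ge M$. Reducing modulo $t^M$, we find a subspace $K\subset\Q^{DM}$, with $\dim K\le sM$, which contains the vector of the first $M$ coefficients of each $P\in\mathcal S_n$. Let $\Lambda$ be a rational matrix with kernel $K$.

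Let $T$ be the cell of side $\rho^ne^{-2qn}/\sqrt D$ containing $\mathrm{pr}_VS_n$. Suppose that two digit strings $z,z'$ give the same $T$ and share their first $i$ blocks. Then the polynomial $\sum_{j<n-iM}(z_{iM+j}-z'_{iM+j})t^j$ belongs to $\mathcal S_n$. Thus $\Lambda Z^i$ is a function of $T,Z^0,\dots,Z^{i-1}$. By the chain rule for mutual information, independence and \eqref{eq:Phi},
\[
H(T)\ge\sum_{i<n/M}I(T;Z^i\mid Z^0,\dots,Z^{i-1})\ge\frac nM\,H(\Lambda Z^0)\ge n(\Phi-\chi s).
\]
By (H1), $H(T)\le n\chi\dim\mathrm{pr}_V\mu+o(n)$. Together with \eqref{eq:V}, this gives $\chi\dim\mu\ge\Phi$.
\end{proof}

\subsection{Regeneration and isolated digits}\label{sec:regen}

A kernel $g$ as in Section~\ref{sec:sums} has exactly one stationary chain, which can be built as follows \cite{CFF}. Let $g_l(a|x)$ be the infimum of $g(a|y)$ over the $y$ sharing their first $l$ coordinates with $x$, and let $g_{-1}=0$. Given $x$, cut $[0,1)$ into consecutive levels $l=0,1,\dots$, where level $l$ has a piece of length $g_l(a|x)-g_{l-1}(a|x)$ with label $a$, for each $a\in A$. Fix $\kappa\in[0,|A|\inf g)$ and rearrange level $0$ so that the labels share $[0,\kappa)$ equally. Set $s_l=\inf_x\sum_ag_l(a|x)$. The label of a point $u<s_l$ depends only on the first $l$ coordinates of $x$. Moreover, $s_0>0$ and $1-s_l\le C\theta^l$.

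Let $(U_n)_{n\in\Z}$ be independent and uniform on $[0,1)$, and let $R_n=\min\{l:U_n<s_l\}$. Call $n$ a \emph{cut time} if $m-R_m\ge n$ for all $m\ge n$. This has probability $\prod_ls_l>0$, so there are infinitely many cut times in both directions. Define $\xi_n$ as the label of $U_n$ given $\xi_{n-1},\dots,\xi_{n-R_n}$, starting the recursion from any earlier cut time. This is the H\"older chain.

Call $n$ \emph{isolated} if $U_n<\kappa$ and $n+1$ is a cut time. An isolated digit is uniform on $A$, uses no other digit and is used by none. Let $\omega_n$ be the indicator that $n$ is isolated, and put
\[
\zeta_n=(1-\omega_n)\xi_n,\quad Z_j=(\zeta_{-j},\omega_{-j}),\quad X_n=\sum_{j<n}\rho^j\zeta_{-j},\quad w_n=(\omega_{-j})_{0\le j<n}.
\]
The process $(\xi,\omega)$ is stationary and ergodic, being a factor of $(U_n)$. We take $\kappa$ so small that $H(\omega_0)\le\chi$, and we set
\[
\Delta_\kappa=\inf_L\Big\{d-r(L)+\frac{h(L\zeta\mid\omega)}\chi\Big\}.
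\]
For $\kappa=0$ we have $\zeta=\xi$ and $\Delta_0=\Delta$.

\begin{lemma}\label{lem:coupling}
Let $\eta>0$. For every large $M$ there is a sequence $(\widetilde Z_j)_{j\ge0}$, whose blocks of length $M$ are i.i.d.\ copies of $(Z_0,\dots,Z_{M-1})$, such that
\[
P\big(\#\{j<n:Z_j\ne\widetilde Z_j\}>\eta n\big)\le Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
We may assume that $M$ divides $n$. Split the non-positive times into consecutive blocks $I$ of length $M$. For each $I$, keep $(U_m)_{m\in I}$ and replace all the other $U_m$ by fresh independent copies. Compute $\widetilde Z$ on $I$ from this new field. The resulting blocks are i.i.d.\ with the required law.

Say that $i\in I$ is \emph{exposed} in a field if $m-R_m\le i$ for some $m>\max I$. Suppose that $i$ is exposed in neither field, and that the new field has a cut time in $[\min I,i]$. Then the two fields give the same $(\xi_i,\omega_i)$.

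Let $D_I$ count the $i\in I$ that are exposed in the new field or for which it has no such cut time. The $D_I$ are i.i.d.\ and at most $M$. Each is also bounded by the sum of two finite variables whose laws do not depend on $M$, so $E[D_I]=o(M)$. For large $M$, Hoeffding's inequality shows that their sum over the first $n/M$ blocks exceeds $\eta n/2$ with probability at most $e^{-cn}$.

In the original field, at most $\sum_{m>-n}(R_m-u_m)^+$ times in $(-n,0]$ are exposed. Here $u_m$ is the distance from $m$ to the left end of its block, and $[1,\infty)$ counts as one block. For a small $\lambda>0$, the product $C_0=\prod_{u\ge0}E[e^{\lambda(R_0-u)^+}]$ is finite. By independence, the sum exceeds $\eta n/2$ with probability at most $e^{-\lambda\eta n/2}C_0^{\,n/M+1}$. This decays exponentially when $M$ is large.
\end{proof}

The next lemma says that $X_n$ is spread out, even when the isolated times are known.

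\begin{lemma}\label{lem:spread}
For every $\eta>0$ there are $C,c>0$ with the following property. If, for each $w\in\{0,1\}^n$, the set $S(w)$ is a union of at most $\rho^{-n(\Delta_\kappa-\eta)}$ cells of side $\rho^n$, then
\[
P\big(X_n\in S(w_n)\big)\le Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
We prove the statement with $5\eta$ in place of $\eta$.

\emph{Reduction to independent blocks.} Choose $\eta'>0$ so that there are at most $\rho^{-\eta n}$ possible differences of two strings $(Z_j)_{j<n}$ that disagree in at most $\eta'n$ places. Take $M$ and $\widetilde Z$ from Lemma~\ref{lem:coupling} for $\eta'$, and define $\widetilde X_n,\widetilde w_n$ accordingly. Taking the union over these differences, we obtain sets $\widetilde S(w)$ made of at most $2^d\rho^{-n(\Delta_\kappa-4\eta)}$ cells. Outside the exceptional event of that lemma, $X_n\in S(w_n)$ implies $\widetilde X_n\in\widetilde S(\widetilde w_n)$.

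\emph{Entropy.} Write the first block as $(z,w_M)$, with $z=(\zeta_{-j})_{j<M}$. After row reduction, a rational linear map $\Lambda$ of this block has the form $(\Lambda_1z+\Lambda'w_M,\ \Lambda_2w_M)$, with $\rank\Lambda=\rank\Lambda_1+\rank\Lambda_2$. Its entropy is at least $H(\Lambda_1z\mid\omega)+H(\Lambda_2w_M)$. By Lemma~\ref{lem:filter},
\[
H(\Lambda_1z\mid\omega)+\chi(dM-\rank\Lambda_1)\ge M\chi\Delta_\kappa .
\]
The vector $w_M$ is determined by $\Lambda_2w_M$ and by $M-\rank\Lambda_2$ of its coordinates, each of entropy at most $\chi$. Hence
\[
H(\Lambda_2w_M)+\chi(M-\rank\Lambda_2)\ge H(w_M).
\]
So Lemma~\ref{lem:blocks} applies to $\widetilde Z$, with $D=d+1$ and $\Phi=\chi\Delta_\kappa+H(w_M)/M$. For $N$ a multiple of $M$, the last coordinate of $S_N$ is a function of $\widetilde w_N$, and $H(\widetilde w_N)=NH(w_M)/M$. Subtracting this entropy, we get for all large such $N$
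\begin{equation}\label{eq:condent}
H(\widetilde X_N;\rho^N\mid\widetilde w_N)\ge N\chi(\Delta_\kappa-\eta).
\end{equation}

\emph{Concentration.} Let $l=\lfloor n/N\rfloor$. The consecutive stretches of length $N$ give i.i.d.\ copies $(X^{(i)},w^{(i)})$ of $(\widetilde X_N,\widetilde w_N)$. Let $\gamma_i$ be the conditional probability, given $w^{(i)}$, of the cell of side $\rho^N$ in which $X^{(i)}$ falls. The variables $-\ln\gamma_i$ are i.i.d.\ and bounded, and their mean is the left side of \eqref{eq:condent}. So the event
\[
\Omega_n=\Big\{\prod_{i<l}\gamma_i\le\rho^{n(\Delta_\kappa-2\eta)}\Big\}
\]
has probability at least $1-Ce^{-cn}$.

If $\widetilde X_n$ lies in a given cell $J$ of side $\rho^n$ and centre $x$, then
\[
\Big|x-\sum_{i'\le i}\rho^{i'N}X^{(i')}\Big|\le C'\rho^{(i+1)N}\qquad\text{for all }i<l,
\]
where $C'$ depends only on $A$ and $\rho$. Given the previous terms, the $i$-th inequality confines $X^{(i)}$ to at most $C_1$ cells of side $\rho^N$, with $C_1$ independent of $N$. Each of these cells contributes at most $1$ to the conditional expectation of $\gamma_i^{-1}$. Integrating from $i=l-1$ down to $i=0$, we find
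\[
E\Big[\mathbf 1_{\{\widetilde X_n\in J\}}\prod_{i<l}\gamma_i^{-1}\ \Big|\ \widetilde w_n\Big]\le C_1^{\,l}.
\]
Fix $N$ so large that also $C_1^{1/N}\le\rho^{-\eta}$. Summing over the cells of $\widetilde S(\widetilde w_n)$, we obtain
\[
P\big(\Omega_n,\ \widetilde X_n\in\widetilde S(\widetilde w_n)\big)\le2^d\rho^{-n(\Delta_\kappa-4\eta)}\,\rho^{-\eta n}\,\rho^{n(\Delta_\kappa-2\eta)}=2^d\rho^{\eta n}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Proposition \ref{prop:LP}]
\emph{Choice of $\kappa$.} We have $L\xi=L\zeta+L(\omega\xi)$ and $h(L\zeta,\omega)=h(\omega)+h(L\zeta\mid\omega)$. Hence, for every filter,
\[
h(L\zeta\mid\omega)\ge h(L\xi)-H(\omega_0)-H(\omega_0\xi_0).
\]
The last two terms vanish as $\kappa\to0$. Since $h_*>\chi$, we can fix $\kappa>0$ with $\Delta_\kappa=d$. Let $\kappa'=P(\omega_0=1)>0$.

\emph{Splitting.} Fix a large $n$. Let $Y''=\sum_{j<n}\rho^j\omega_{-j}\xi_{-j}$ and $Y'=Y-Y''=X_n+O(\rho^n)$. Condition on all the pairs $(R_m,\mathbf 1_{\{U_m<\kappa\}})$, which determine $\omega$, and on all the $U_m$ except those at the isolated times in $(-n,0]$. Then $Y'$ is determined, while the digits at those times are independent and uniform on $A$. Therefore $Y'$ and $Y''$ are independent given $w_n=w$. Call their conditional laws $\nu'_w$ and $\nu''_w$. Then $\nu=E[\nu'_{w_n}*\nu''_{w_n}]$ and
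\begin{equation}\label{eq:fourier}
\widehat{\nu''_w}(\tau)=\prod_{j<n:\ w(j)=1}\frac1{|A|}\sum_{a\in A}e^{2\pi i\rho^j\langle\tau,a\rangle}.
\end{equation}

\emph{Fourier decay.} Let $\sigma$ be as in Lemma~\ref{lem:EK}. Among the integers $m$ given by that lemma, choose one so large that Lemma~\ref{lem:coupling} holds with $M=m$ and $\eta=\sigma\kappa'/8$. By the ergodic theorem we may also require that $P(\omega_1+\dots+\omega_m<\kappa'm/2)\le\sigma/8$. Let $c_0$ be the corresponding constant of Lemma~\ref{lem:EK}.

Consider $N=\lfloor n/m\rfloor$ consecutive blocks of length $m$. Outside an event of probability $Ce^{-cn}$, at most $\sigma N/4$ of them contain fewer than $\kappa'm/2$ ones of $\widetilde\omega$, and at most $\sigma N/4$ of them contain $\kappa'm/2$ or more discrepancies. Then at most $\sigma N/2$ blocks contain no isolated time. Call $w$ \emph{good} if the latter holds for the blocks $\{j:n-1-j\in[im,(i+1)m)\}$, $0\le i<N$. By stationarity,
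\begin{equation}\label{eq:good}
P(w_n\text{ is not good})\le Ce^{-cn}.
\end{equation}

On the support of $\widehat{\varphi_n}$ we have $\rho^j|\tau|_A=t\rho^{-(n-1-j)}$ for some $t\in[1,\rho^{-3}]$. If this number is at distance more than $c_0$ from $\Z$, the $j$-th factor in \eqref{eq:fourier} has modulus at most $1-c$, as one sees from the two digits that attain $|\tau|_A$. For good $w$, Lemma~\ref{lem:EK} gives at least $\sigma N/2$ such factors. Thus there is $\gamma>0$ with
\begin{equation}\label{eq:decay}
|\widehat{\nu''_w}|\le Ce^{-\gamma n}\quad\text{on the support of }\widehat{\varphi_n},\text{ for all good }w.
\end{equation}

\emph{Smoothing.} Choose $0<\eta<\gamma/\chi$. Call a cell of side $\rho^n$ \emph{heavy} for $w$ if its $\nu'_w$-mass exceeds $\rho^{n(d-2\eta)}$. There are at most $\rho^{-n(d-2\eta)}$ heavy cells. Since $Y'=X_n+O(\rho^n)$ and $\Delta_\kappa=d$, Lemma~\ref{lem:spread} gives
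\begin{equation}\label{eq:heavy}
P(Y'\text{ lies in a cell that is heavy for }w_n)\le Ce^{-cn}.
\end{equation}
Let $\mu_w$ be the restriction of $\nu'_w$ to the other cells. Then $\|\mu_w*\varphi_n\|_\infty\le C\rho^{-2\eta n}$ and $\|\mu_w*\varphi_n\|_1\le C$. So $\|\mu_w*\varphi_n\|_2\le C\rho^{-\eta n}$. For good $w$, Plancherel's identity and \eqref{eq:decay} yield
\[
\|\mu_w*\nu''_w*\varphi_n\|_2\le Ce^{-(\gamma-\chi\eta)n}.
\]
All the measures $\mu_w*\nu''_w$ are supported in a fixed ball. On its neighbourhood of radius $1$, the $L^1$ norm is at most a constant times the $L^2$ norm. Outside it, the $L^1$ norm is $O(\rho^n)$, because $\phi$ is a Schwartz function. Since $\|\varphi_n\|_1$ is constant, \eqref{eq:good} and \eqref{eq:heavy} bound the remaining part of $\nu*\varphi_n$. This proves \eqref{eq:LP}.

\emph{Uniformity.} Let the digits be i.i.d.\ with law $p$. Then $R_m=0$ for all $m$, and the $Z_j$ are i.i.d.\ with
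\[
P(Z_j=(0,1))=\kappa,\qquad P(Z_j=(a,0))=p_a-\kappa/|A|>0 .
\]
Replace $p$ by a nearby law $p'$ and keep $\kappa$. This does not affect \eqref{eq:good} or \eqref{eq:decay}. Let $c$ be the exponent of Lemma~\ref{lem:spread} used above. If $p'$ is close enough to $p$, the probability of any event determined by $(Z_j)_{j<n}$ grows at most by the factor $e^{cn/2}$. The lemma holds for all families $S(\cdot)$, so \eqref{eq:heavy} holds under $p'$ with exponent $c/2$. Hence \eqref{eq:LP} is uniform near $p$, and we conclude by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
The statement on the density follows from Proposition~\ref{prop:LP}. For the dimension we take $\kappa=0$ and fix $\eta>0$.

The set $\{x:\nu(B(x,\rho^n))>\rho^{n(\Delta-2\eta)}\}$ is covered by $C\rho^{-n(\Delta-2\eta)}$ cells of side $\rho^n$. Since $Y=X_n+O(\rho^n)$, Lemma~\ref{lem:spread} and the Borel--Cantelli lemma show that $Y$ belongs to it for only finitely many $n$. So the lower local dimension is almost surely at least $\Delta$.

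Conversely, let $L$ be a filter of rank $r$ and degree $m$, and let $h=h(L\xi)$. As $\rho$ is transcendental, $L(\rho)$ has rank $r$. The vector $L(\rho)Y$ equals $\sum_{j\ge m}\rho^j(L\xi)_{-j}$ plus a term with finitely many values. By the Shannon--McMillan--Breiman theorem, the word $((L\xi)_{-j})_{m\le j<n}$ eventually belongs to a deterministic set of at most $e^{n(h+\eta)}$ words. So $Y$ eventually lies in a deterministic union of at most $Ce^{n(h+\eta)}\rho^{-n(d-r)}$ cells of side $\rho^n$. Those with mass below $e^{-n(h+2\eta)}\rho^{n(d-r)}$ have total mass at most $Ce^{-\eta n}$. By the Borel--Cantelli lemma again, the upper local dimension is almost surely at most $d-r+(h+2\eta)/\chi$. Let $\eta\to0$ and take the infimum over the countably many filters.
\end{proof}

\appendix
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary Material}
\addcontentsline{toc}{section}{Supplementary Material}

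\section{Proofs of the main theorems}\label{sec:S1}

We drop the last coordinate of all the vectors. Thus $d=k-1$, and the extractions take values in $A=\{0,e_1,\dots,e_d\}$. By \eqref{eq:stat}, $\bs{\xi^*}$ is a H\"older chain and $\pi$ is the image of its law $\nu$ under a homothety. For the urn, filters can be replaced by partitions.

\begin{lemma}\label{lem:part}
Let $\xi=\bs{\xi^*}$ and $h_\PP=\int H_\PP\,d\pi$, or let $\xi$ be i.i.d.\ with a strictly positive law $p$ and $h_\PP=H_\PP(p)$. Then
\[
\Delta=\min_\PP\Big\{k-|\PP|+\frac{h_\PP}\chi\Big\},\qquad h_*=\min_{|\PP|\ge2}\frac{h_\PP}{|\PP|-1}.
\]
\end{lemma}

\begin{proof}
The number $h_\PP$ is the entropy of the class of $\xi_0$ given the whole past. The probabilities of the classes depend only on the past classes, so $h_\PP$ is also the entropy rate of the merged process. This process is given by a constant filter of rank $|\PP|-1$. Hence $\Delta$ and $h_*$ are at most the stated minima.

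Let $L$ be a filter of rank $r$ and degree $m$. The vector $((L\xi)_j)_{0\le j<n}$ is a linear function of rank $rn$ of $\xi_0,\dots,\xi_{n+m-1}$. Put it in echelon form, grouping the rows by the latest time $j$ that they involve. The coefficients of $\xi_j$ in group $j$ form a matrix $\Lambda_j$ with $r_j$ independent rows, and $\sum_jr_j=rn$. The level sets of $\Lambda_j$ on $A$ form a partition $\PP_j$ with at least $r_j+1$ classes. Given the earlier groups, group $j$ has entropy at least $H(\Lambda_j\xi_j\mid\xi_{j-1},\xi_{j-2},\dots)=h_{\PP_j}$. Hence, for every $x>0$,
\[
H\big(((L\xi)_j)_{0\le j<n}\big)-xrn\ge(n+m)\min_\PP\{h_\PP-x(|\PP|-1)\}.
\]
Divide by $n$ and let $n\to\infty$. The choice $x=\chi$ gives the first formula. The choice $x=\min_{|\PP|\ge2}h_\PP/(|\PP|-1)$ gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{th:a}}

Parts (i) and (iii) follow from Theorem~\ref{th:general} and Lemma~\ref{lem:part}.

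For (ii), the transition operator of \eqref{eq:dyn} with constant coefficients maps absolutely continuous measures to absolutely continuous ones, and singular measures to singular ones. So both parts of $\pi$ are invariant, and by uniqueness one of them vanishes. It is therefore enough to show that $\pi$ is not absolutely continuous. Merging colors preserves absolute continuity, so we may assume that $\PP$ consists of singletons and that $h=h_\PP\le(k-1)\chi$.

Let $e^{-I_n}$ be the probability of the observed word $(\xi^*_{-n+1},\dots,\xi^*_0)$. Up to a bounded error, $I_n$ is an ergodic sum of the H\"older function $-\ln g$, whose mean is $h$. We use the central limit theorem for Gibbs measures \cite[Chapter~4]{PP}: either $(I_n-nh)/\sqrt n$ has a non-degenerate centred Gaussian limit, or $-\ln g-h$ is a continuous coboundary. In the second case all words of length $n$ have probability comparable to $e^{-nh}$, so $h=\ln k$. Then $\bs{\psi^*_0}$ is almost surely the uniform vector, which is impossible because $\delta>0$.

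Thus $P(I_n\le nh-n^{1/4})\to1/2$. This event involves at most $e^{nh-n^{1/4}}$ words, and each of them determines $\bs{\psi^*_0}$ up to $O(\rho^n)$. We obtain sets of Lebesgue measure $O(e^{-n^{1/4}})$ and of $\pi$-measure at least $1/2-o(1)$. So $\pi$ is not absolutely continuous.\qed

\subsection{Proof of Theorem \ref{th:b}}

We may assume that $\theta\ge\rho$. Then $|\bs{\psi_j}-\bs{\psi_m}|\le C\theta^m$ for $m\le j\le\infty$.

\emph{Absolutely continuous part.} The points of $\mathcal U_\rho$ are strictly positive laws. Let $f\ge0$ be a Lipschitz function with compact support in $\mathcal U_\rho$, and define
\[
\mu(\cdot)=E\big[f(\bs{\psi_\infty})\mathbf 1\{\bs{\psi_\infty}/\delta\in\cdot\}\big].
\]
It is enough to prove \eqref{eq:LP} for $\mu$. Let $l=\lfloor\eta n\rfloor$ and $m=n-l$, with $\eta>0$ so small that $\rho^{-\eta}\theta^{1-\eta}<1$.

Generate the extractions from independent uniform variables. Using the same variables, construct digits $\xi'_j$ which, given $\mathcal F_m$, are i.i.d.\ with law $\bs{\psi_m}$ and satisfy $P(\xi'_j\ne\bs{\xi_{m+1+j}})\le C\theta^m$. Let $Y_m=\sum_{j\ge0}\rho^j\xi'_j$. By \eqref{eq:limit}, there is an $\mathcal F_m$-measurable vector $V_m$ such that
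\[
E\big|\bs{\psi_\infty}/\delta-V_m-\rho^mY_m\big|\le C\rho^m\theta^m .
\]
We also have $\|\varphi_n(\cdot-x)-\varphi_n(\cdot-y)\|_1\le C\rho^{-n}|x-y|$ and $|f(\bs{\psi_\infty})-f(\bs{\psi_m})|\le C\theta^m$. Therefore
\begin{align*}
\|\mu*\varphi_n\|_1&\le C\rho^{-l}\theta^m+\big\|E[f(\bs{\psi_m})\varphi_n(\cdot-V_m-\rho^mY_m)]\big\|_1\\
&\le C\rho^{-l}\theta^m+C\sup_{p\in\operatorname{supp}f}\|\nu_p*\varphi_l\|_1 .
\end{align*}
Here $\nu_p$ is the law of the discounted sum of i.i.d.\ digits with law $p$, and the second inequality comes from conditioning on $\mathcal F_m$ and rescaling by $\rho^m$. The first term decays exponentially in $n$ by the choice of $\eta$. So does the second, by Lemma~\ref{lem:part} and Proposition~\ref{prop:LP}.

\emph{Singular part.} Fix $\PP$ with $|\PP|\ge2$ and a number $b<(|\PP|-1)\chi$. Let $G_j$ be the class drawn at time $j$. The probability of the observed word $(G_1,\dots,G_n)$ is $e^{-I_n}$, with $I_n=-\sum_{j\le n}\ln\psi_{j-1\,G_j}$. The $j$-th term of $I_n$ has conditional mean $H_\PP(\bs{\psi_{j-1}})$ and bounded conditional second moment. By the strong law for martingales, $I_n/n\to H_\PP(\bs{\psi_\infty})$ almost surely.

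On the event $\{H_\PP(\bs{\psi_\infty})<b\}$, the word eventually belongs to a deterministic set of at most $e^{nb}$ words. By \eqref{eq:limit}, each word determines $(\psi_{\infty\,G})_{G\in\PP}$ up to $O(\rho^n)$. So, for all large $n$, $\bs{\psi_\infty}$ lies in a deterministic set of Lebesgue measure at most $Ce^{nb}\rho^{n(|\PP|-1)}$. The lower limit of these sets is Lebesgue null. Letting $b$ increase, we see that the law is singular on $\{H_\PP<(|\PP|-1)\chi\}$. The level set $\{H_\PP=(|\PP|-1)\chi\}$ is itself null, by strict concavity of the entropy. Taking the union over $\PP$ concludes the proof.\qed

\section{Technical results: the exceptional set}\label{sec:S2}

We set $\EE=\EE_1\cup\EE_2$, with $\EE_1$ and $\EE_2$ given by the next two lemmas. The case $s=1$ of the first one shows that every $\rho\notin\EE_1$ is transcendental.

\begin{lemma}\label{lem:sep}
There is $\EE_1\subset(0,1)$ of Hausdorff dimension zero with the following property. For $\rho\notin\EE_1$ and positive integers $s,b,v$, there is $q>0$ such that, for all large $n$,
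\[
|Q(\rho)|\ge e^{-qn}\qquad\text{for all }Q\in\mathcal Q_n .
\]
Here $\mathcal Q_n$ is the set of the determinants, not divisible by $t^v$, of the $s\times s$ matrices of polynomials of degree less than $n$ with integer coefficients in $[-b,b]$.
\end{lemma}

\begin{proof}
Fix $s,b,v$ and $0<u_1<u_2<u_3<1$. The polynomials of $\bigcup_n\mathcal Q_n$ are uniformly bounded on $|z|\le u_3$. Their first non-zero coefficient is an integer and has index less than $v$. By Jensen's formula, each of them has at most $m$ zeros $z_i$ in $|z|\le u_2$, with $m$ independent of $n$.

Write $Q(z)=G(z)\prod_i(z-z_i)$. Then $|G(0)|\ge1$, and $|G|\le C$ on $|z|\le u_3$ by the maximum principle. Harnack's inequality for $\ln(C/|G|)$ on $|z|<u_2$ gives $|G|\ge c$ on $|z|\le u_1$. So, for large $n$, the set $\{\rho\le u_1:|Q(\rho)|<e^{-qn}\}$ is covered by $m$ intervals of length $Ce^{-qn/m}$.

We have $|\mathcal Q_n|\le(2b+1)^{s^2n}$. Hence the $\rho\le u_1$ for which the inequality of the lemma fails for infinitely many $n$ form a set of dimension at most $ms^2\ln(2b+1)/q$. Intersect over $q$, and then take a countable union over $s,b,v$ and $u_1$.
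\end{proof}

\begin{lemma}\label{lem:EK}
There is $\EE_2\subset(0,1)$ of Hausdorff dimension zero such that, for every $\rho\notin\EE_2$, there are $\sigma>0$ and arbitrarily large integers $m$ with the following property. For some $c_0>0$, all large $N$ and all $t\in[1,\rho^{-3}]$, at least $\sigma N$ of the blocks $[im,(i+1)m)$, $0\le i<N$, consist entirely of integers $j$ with $\operatorname{dist}(t\rho^{-j},\Z)>c_0$.
\end{lemma}

\begin{proof}
Call such a block \emph{free}. Let $\EE(\sigma,m)$ be the set of the $\rho$ for which the property fails, and let
\[
\EE_2=\bigcap_{\sigma>0}\ \bigcup_{m_0}\ \bigcap_{m\ge m_0}\EE(\sigma,m).
\]
It is enough to consider $\vartheta=1/\rho$ in a fixed interval $[\vartheta_0,\vartheta_1]\subset(1,\infty)$. Put $B=20m\vartheta_1^{3m}$ and $c_0=1/(4B)$.

Consider a pair $(\vartheta,t)$ with fewer than $\sigma N$ free blocks among the first $N$. Pick an index $j_i$ in each block, with $\operatorname{dist}(t\vartheta^{j_i},\Z)\le c_0$ if the block is not free. Let $K_i\ge1$ be an integer nearest to $x_i=t\vartheta^{j_i}$. The \emph{record} of the pair consists of the set of free blocks, the $j_i$ and the $K_i$. The first two items can be chosen in at most $(2m)^N$ ways. Fix them.

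Suppose that two pairs have the same $K_i$ and $K_{i+1}$, and let $u=\max(|x_i-x_i'|,|x_{i+1}-x'_{i+1}|)\le1$. These four numbers are at least $K_i/2$, so the corresponding logarithms differ by at most $2u/K_i$. Moreover,
\[
\ln x_{i+2}=(1+a)\ln x_{i+1}-a\ln x_i,\qquad a=\frac{j_{i+2}-j_{i+1}}{j_{i+1}-j_i}\le2m,
\]
and $x_{i+2},x'_{i+2}\le2K_i\vartheta_1^{3m}$. Therefore $|x_{i+2}-x'_{i+2}|\le Bu$. Thus, given $K_i$ and $K_{i+1}$, there are at most $B+2$ values for $K_{i+2}$. If none of the three blocks is free, there is only one, because then $|K_{i+2}-K'_{i+2}|\le2c_0(B+1)<1$. The number of records is therefore at most $C_m(2m)^N(B+2)^{3\sigma N}$.

Two pairs with the same record satisfy $|\ln\vartheta-\ln\vartheta'|\le4/K_{N-2}\le C_m\vartheta_0^{-mN}$. Every point of $\EE(\sigma,m)$ has a record for infinitely many $N$. Hence the part of $\EE(\sigma,m)$ under consideration has dimension at most
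\[
\frac{\ln(2m)+3\sigma\ln(B+2)}{m\ln\vartheta_0}.
\]
As $m\to\infty$ this tends to $9\sigma\ln\vartheta_1/\ln\vartheta_0$. Let $\sigma\to0$.
\end{proof}

\section{Recalls on self-similar measures}\label{sec:S3}

Let $T_0,T_1,\dots$ be i.i.d.\ with finitely many values in a Euclidean space, and let $r\in(0,1)$. Put $S_l=\sum_{i<l}r^iT_i$, and let $\mu$ be the law of $S_\infty$. We write $\dim\mu$ for the infimum of the Hausdorff dimensions of the sets of positive measure.

\begin{theorem}[Hochman {\cite[Theorem~1.5 and the discussion before it]{Hoc}}]\label{th:hochman}
We have $H(S_l;r^l)=l\ln(1/r)\dim\mu+o(l)$, and at least one of the following holds:
\begin{itemize}
\item[(H1)] $H(S_l;e^{-ql})\le l\ln(1/r)\dim\mu+o(l)$ for every $q>0$;
\item[(H2)] there is a subspace $V\ne\{0\}$, possibly the whole space, such that $\dim\mu\ge\dim V+\dim\mathrm{pr}_V\mu$.
\end{itemize}
\end{theorem}

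Let us explain how this form follows from the original one. If $\mu$ is a point mass, (H1) is trivial. Otherwise we work in the affine hull of the support, where the system is affinely irreducible, and the cited theorem gives three alternatives. The first is that $\mu$ has full dimension or that $\dim\mu=H(T_0)/\ln(1/r)$; these imply (H2) and (H1), respectively. The second is (H1). The third is that, for a non-trivial subspace $V$, the conditional measures of $\mu$ on the translates of $V$ almost surely have dimension $\dim V$. This gives (H2), by the slicing inequality for Hausdorff measures \cite[2.10.25]{Fed}.

\end{document}
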